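# Wavelets are an optimal basis for every Lévy process, and the exact Besov regularity of Lévy white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no orthonormal or Riesz basis compresses a Lévy process better than wavelets do. Almost surely, for all large $n$, the best approximation by $Cn$ wavelets is at least as accurate as the best $n$-term approximation in the competing basis. The constant $C$ does not depend on the law of the process, and nothing is assumed about the Lévy measure. The same holds, with operator-adapted wavelets, for solutions of $\mathcal LU=w$ driven by Lévy white noise in any dimension. We compute the exact order of sparsity from the Lévy triplet. We also give necessary and sufficient conditions for a Lévy white noise with jumps to lie in any local or weighted Besov space, including all critical cases.

## 1. Introduction and results

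### 1.1 Previous work

The theory of sparse stochastic processes [UT] is built on the idea that Lévy-driven signals are sparse and that wavelets are the right basis for them. The Besov regularity of the noise is the standard way to quantify the first claim.

**Regularity.** Earlier results cover stable processes [CKR], general Lévy processes [H, Sc] and Gaussian noise [V]. Fageot, Fallah and Unser [FFU] gave sufficient conditions for a Lévy white noise on $\mathbb R^d$ to lie in a weighted Besov space, and conjectured the critical smoothness. Aziznejad and Fageot [AF1] placed it between $d/\max(p,\beta)-d$ and $d/\max(p,\underline\beta)-d$, where $\underline\beta\le\beta$ are the lower and upper Blumenthal–Getoor indices. They also found the critical weight for $p<2$, for even $p$ and for $p=\infty$. These results leave open the case $\underline\beta<\beta$, the other values of $p$, and membership at the critical exponents. Griffiths and Riedle [GR] study related questions for cylindrical Lévy processes, through Lévy measures on Besov spaces.

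**Compressibility.** Fageot, Unser and Ward [FUW] found the polynomial exponent of the $n$-term wavelet error when $\underline\beta=\beta$. The Haar expansion of compound Poisson processes is analysed in [AF2]. These are results about one basis.

For discrete stable AR(1) models, Pad and Unser [PU] compared operator-like wavelets with Fourier-type transforms and found numerically that the wavelets are nearly optimal. Lower bounds valid in all orthonormal bases are classical for the *worst case* over a class of functions. This includes classes containing hypercubes [K1, D] and the class of indicators of intervals [K2]. Aurzada and Dereich [AD] estimated the number of bits needed to encode a Lévy process, which is a different measure of complexity.

We prove almost sure optimality against every basis and for every Lévy triplet, and we complete the Besov classification.

### 1.2 Setting

All functions are real-valued. Let $w$ be a Lévy white noise with triplet $(b,\sigma^2,\nu)$. Its *jumps* $(x,z)$ form a Poisson process with intensity $dx\,\nu(dz)$. For $t>0$, let $w^t$ be the Gaussian part plus the compensated sum of the jumps with $|z|\le t$. The Lévy–Itô decomposition reads
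$$w=w^t+\sum_{|z|>t}z\,\delta_x+\text{constant},\tag{1}$$
with independent terms. Put
$$\bar\nu(t)=\nu(|z|>t),\qquad V(t)=\frac1{t^2}\Big(\sigma^2+\int_{|z|\le t}z^2\,\nu(dz)\Big),\qquad h=V+\bar\nu .$$
The function $h$ is Pruitt's function. It is continuous and nonincreasing, and $t^2h(t)$ is nondecreasing. If $g$ is a bounded Hilbert-valued function with bounded support and $I=\int g\,dw^t$, then
$$\mathbb E\|I\|^2=t^2V(t)\int\|g\|^2,\qquad \mathbb E\|I\|^4\le3(\mathbb E\|I\|^2)^2+t^4V(t)\int\|g\|^4.\tag{2}$$

We consider a random function $U\in L^2$ and a basis $\Psi$ in two settings.

**(P) Lévy processes.** Here $d=\gamma=1$ and $U(t)=w([0,t])$ on $[0,1]$. The basis $\Psi$ is an orthonormal wavelet basis of $L^2[0,1]$ with at least two vanishing moments, as in [CDV].

**(F) Fields.** Here $w$ lives on $\mathbb T^d$, $\gamma>d/2$, and $U=\mathcal L^{-1}w$. The operator $\mathcal L:L^2(\mathbb T^d)\to H^{-\gamma}(\mathbb T^d)$ is any isomorphism, for example $(1-\Delta)^{\gamma/2}$. Let $\psi_\lambda$ be periodized Daubechies wavelets of smoothness greater than $\gamma$, and let $j$ denote the level of $\lambda$. Then $\Psi=\{2^{j\gamma}\mathcal L^{-1}\psi_\lambda\}$ is a Riesz basis of $L^2$. These are operator-adapted wavelets in the spirit of [KUW].

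Write $\alpha=\gamma-d/2>0$. Let $e_n(f,\Phi)$ be the error of best $L^2$ approximation of $f$ by linear combinations of $n$ elements of $\Phi$. A Riesz basis has *constant $A$* if its coefficient map $S:L^2\to\ell^2$ satisfies
$$A^{-1}\|f\|_2\le\|Sf\|_2\le A\|f\|_2.\tag{3}$$

### 1.3 Results

**Theorem 1 (optimality of wavelets).** In either setting, for each $A\ge1$ there is an integer $C=C(d,\gamma,\mathcal L,\Psi,A)$ with the following property. For every Lévy triplet and every Riesz basis $\Phi$ with constant $A$, almost surely
$$e_{Cn}(U,\Psi)\le e_n(U,\Phi)\quad\text{for all sufficiently large }n.$$

The basis $\Phi$ is deterministic, but it may be designed with full knowledge of the triplet. For Lévy processes and orthonormal bases, $C$ depends only on the choice of wavelet.

Theorem 1 follows from sharp bounds on the effective number of coefficients above $\varepsilon$,
$$R(y,\varepsilon)=\sum_i\min(1,y_i^2/\varepsilon^2),\qquad y\in\ell^2.$$
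The quantity $\varepsilon^2R$ is the ideal denoising risk of [DJ].

If $\sigma>0$ or $\nu(\mathbb R)=\infty$ (*infinite activity*), define
$$F(\varepsilon)=\sum_{j\ge0:\ \varepsilon2^{j\alpha}\le1}\min\big(2^{jd},\,h(\varepsilon2^{j\alpha})\big).$$
Otherwise (*finite activity*), let $\mathsf n$ be the number of jumps and put $F(\varepsilon)=\mathsf n\log(1/\varepsilon)$. In that case Theorem 2 is asserted on the event $\{\mathsf n\ge1\}$.

**Theorem 2 (exact sparsity).** There are $c,C>0$, depending only on $d,\gamma,\mathcal L,\Psi,A$, such that for every triplet and every linear map $S$ satisfying (3), almost surely
$$\liminf_{\varepsilon\to0}\frac{R(SU,\varepsilon)}{F(\varepsilon)}\ge c,\qquad \limsup_{\varepsilon\to0}\frac{R(S_\Psi U,\varepsilon)}{F(\varepsilon)}\le C.$$
Here $S_\Psi$ is the coefficient map of $\Psi$.

The map $S$ need not be onto, so the lower bound also covers the analysis coefficients in any frame. The following almost sure rates are consequences, and no Riesz basis improves on them.

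| Noise | Order of $F(\varepsilon)$ | $e_n=e_n(U,\Psi)$ |
|---|---|---|
| $h(t)\asymp t^{-\beta}$, $0<\beta\le2$ (stable, tempered stable, Gaussian) | $\varepsilon^{-1/(1/\beta+\alpha/d)}$ | $e_n\asymp n^{-(\gamma/d+1/\beta-1)}$ |
| $h(t)\asymp\log(1/t)$ (Laplace, gamma) | $\log^2(1/\varepsilon)$ | $\log(1/e_n)\asymp\sqrt n$ |
| Compound Poisson | $\mathsf n\log(1/\varepsilon)$ | $\log(1/e_n)\asymp n/\mathsf n$ |

For the last theorem, let $B^s_{p,q}(-\mu)$ be the space of $f$ with $\langle x\rangle^{-\mu}f\in B^s_{p,q}(\mathbb R^d)$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem 3 (Besov classification).** Let $w$ be a Lévy white noise on $\mathbb R^d$ with $\nu\ne0$. Let $0<p,q\le\infty$ and $s,\mu\in\mathbb R$. Say that **(L)** holds if one of the following holds:

- **(a)** $s<d/p-d$ and $t\,h(t)^{1+s/d}\in L^q\big((0,1),dt/t\big)$.
- **(b)** $s=d/p-d$ and $q=\infty$; and, if $p<2$, also $\sigma=0$ and $\int_{|z|\le1}|z|^p\,\nu(dz)<\infty$.

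Say that **(W)** holds if $\mu>d/p$ and $\int_{|z|>1}|z|^{d/\mu}\,\nu(dz)<\infty$.

Then $w\in B^{s,\mathrm{loc}}_{p,q}$ with probability one if (L) holds, and with probability zero otherwise. Likewise, $w\in B^s_{p,q}(-\mu)$ with probability one if (L) and (W) both hold, and with probability zero otherwise.

Let $\beta=\limsup_{t\to0}\log h(t)/\log(1/t)$. This is the Blumenthal–Getoor index, computed without drift. Let $p_{\max}=\sup\{p\ge0:\int_{|z|>1}|z|^p\,d\nu<\infty\}$. By Theorem 3, for every $p$ the critical smoothness is $d/\max(p,\beta)-d$ and the critical weight is $d/\min(p,p_{\max})$. This proves the smoothness conjecture of [FFU], with the index understood in this way, and closes both gaps in [AF1].

### 1.4 Method

The main difficulty is the lower bound in Theorem 2. Coefficients in an arbitrary basis have no useful independence. Counting bits loses a factor $\log(1/\varepsilon)$, which for compound Poisson noise is the whole answer.

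We take the binary digits of the jump positions as the source of randomness. Flipping $r$ digits produces an $r$-th difference of a Dirac mass, and these differences are almost orthogonal across positions and scales. Section 2 shows that such a structure forces many large coordinates in any coordinate system.

In Sections 3–5, implied constants depend only on $d,\gamma,\mathcal L,\Psi,A$.

## 2. A lower bound on the discrete cube

Fix an integer $r\ge2$ and $a\in(0,1]$. In this section constants depend only on $r$ and $a$. Call a finite family $(g_m)$ in $\ell^2$ *admissible* if $\|g_m\|\ge a$ for all $m$ and $\|\sum t_mg_m\|^2\le\sum t_m^2$ for all scalars $t_m$.

For a nonnegative sequence $v$, put
$$[y]_v=\Big(\sum_i\min(v_i,y_i^2)\Big)^{1/2}.$$
This functional satisfies the triangle inequality, and $[y]_v\le\|y\|$.

We use two standard inequalities.

**Concentration** ([BLM, Theorem 6.7], applied to $-Z$). Let $Z$ be a function of independent variables, and let $Z_m$ be its supremum over the $m$-th variable. If $\sum_m(Z_m-Z)^2\le B$ everywhere, then $\mathbb P(Z\le\mathbb EZ-t)\le e^{-t^2/(2B)}$ for $t>0$.

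**Gowers–Cauchy–Schwarz** ([GT, Lemma B.2]). Let $x^0,x^1$ be independent uniform points in a product of $r$ finite sets. For $\omega\in\{0,1\}^r$ put $x^\omega=(x_l^{\omega_l})_{l\le r}$, and define $\|f\|_\Box^{2^r}=\mathbb E\prod_\omega f(x^\omega)$. Then
$$\Big|\mathbb E\prod_\omega f_\omega(x^\omega)\Big|\le\prod_\omega\|f_\omega\|_\Box.$$
In particular, $|\mathbb Ef|\le\|f\|_\Box$.

The first lemma is a probabilistic relative of Kashin's hypercube bound [K1].

**Lemma 4.** There are $\delta,c_1>0$ with the following property. Let $g_1,\dots,g_G$ be admissible and put $v_i=\sum_mg_{m,i}^2$. Let the $\eta_m$ be independent, each equal to a prescribed sign with probability $2^{-r}$ and to $0$ otherwise. Then
$$\mathbb P\Big(\big[\textstyle\sum_m\eta_mg_m\big]_v\le2\delta\sqrt G\Big)\le e^{-c_1G}.$$

*Proof.* Put $Y=\sum\eta_mg_m$ and discard the coordinates with $v_i=0$. Note that $a^2G\le\sum v_i\le G$. The function $\phi_i(y)=v_iy^2/(v_i+y^2)$ satisfies
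$$\tfrac12\min(v_i,y^2)\le\phi_i(y)\le\min(v_i,y^2),\qquad|\phi_i'|\le\sqrt{v_i},\qquad|\phi_i''|\le2.$$
Let $Z=\sum_i\phi_i(Y_i)$, so that $Z\le[Y]_v^2$.

For an independent copy $Y'$ we have $\mathbb E(Y_i-Y_i')^2\ge2^{-r}v_i$ and $\mathbb E(Y_i-Y_i')^4\le3v_i^2$. The Paley–Zygmund inequality, applied to $(Y_i-Y_i')^2$, gives $\mathbb P(Y_i^2\ge cv_i)\ge c$. Hence $\mathbb EZ\ge c_0G$.

Let $\nabla=(\phi_i'(Y_i))_i$, so that $\|\nabla\|^2\le G$. Changing $\eta_m$ changes $Z$ by at most $|\langle\nabla,g_m\rangle|+\|g_m\|^2$. By admissibility, the squares of these numbers sum to at most $4G$. The concentration inequality gives $\mathbb P(Z\le c_0G/2)\le e^{-c_0^2G/32}$. Take $4\delta^2=c_0/2$. ∎

We now combine many scales. Let $I_0,\dots,I_n$ be finite sets, possibly empty, and put $M=\sum|I_k|$. Let
$$\xi=(\xi_{k,m,l}),\qquad 0\le k\le n,\quad m\in I_k,\quad1\le l\le r,$$
be independent fair bits. We call $k$ the *level* of the bit.

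A *$k$-box* is a pair of configurations $\xi^0,\xi^1$ that agree on all levels $>k$. Its vertices $\xi^\omega$, for $\omega\in\{0,1\}^r$, are given by $\xi^\omega_{k',m,l}=\xi^{\omega_l}_{k',m,l}$. For a function $Y$ of $\xi$ and a $k$-box, set
$$\Delta Y=\sum_\omega(-1)^{r-|\omega|}Y(\xi^\omega),\qquad\eta_m=\prod_{l=1}^r(\xi^1_{k,m,l}-\xi^0_{k,m,l})\quad(m\in I_k).$$

**Proposition 5.** Let $Y$ be an $\ell^2$-valued function of $\xi$, and let $\varepsilon_k\ge2^k\varepsilon>0$. Suppose there are vectors $g_{k,m}\in\ell^2$, each depending only on the bits of levels $>k$, such that:

- **(H1)** for each $\xi$, the whole family $(g_{k,m})_{k,m}$ is admissible;
- **(H2)** for each $k$ with $I_k\ne\emptyset$ and each $k$-box, with $\delta$ from Lemma 4,
$$\Big\|\varepsilon_k^{-1}\Delta Y-\sum_{m\in I_k}\eta_mg_{k,m}\Big\|\le\delta\sqrt{|I_k|}.$$

Then $\mathbb P\big(R(Y,\varepsilon)<cM\big)\le e^{-cM}$.

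*Proof.* **Step 1: splitting $R$ over levels.** Put $v_{k,i}=\sum_mg_{k,m,i}^2$ and $Z_k=[Y/\varepsilon_k]_{v_k}^2$. By (H1) and duality, $\sum_kv_{k,i}\le1$ for each $i$. Also $\sum_k\varepsilon_k^{-2}\le\frac43\varepsilon^{-2}$. Therefore
$$\sum_kZ_k\le\tfrac43R(Y,\varepsilon).\tag{4}$$

Let $\mathcal A_k=\{Z_k\le4^{-r}\delta^2|I_k|\}$. All vertices of a $k$-box share the same $g_{k,m}$ and $v_k$. If they all lie in $\mathcal A_k$, then (H2) and the triangle inequality show that the box belongs to
$$\mathcal B_k=\Big\{\big[\textstyle\sum_m\eta_mg_{k,m}\big]_{v_k}\le2\delta\sqrt{|I_k|}\Big\}.$$
This event does not involve the levels below $k$.

Take a uniformly random $k$-box. Condition on the levels $>k$ and on the level-$k$ bits of any one vertex. The $\eta_m$ then have the law in Lemma 4, so the conditional probability of $\mathcal B_k$ is at most $e^{-c_1|I_k|}$.

**Step 2: the probabilities multiply.** We claim that for every set $\mathcal K$ of levels,
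$$\mathbb P\Big(\bigcap_{k\in\mathcal K}\mathcal A_k\Big)\le\exp\Big(-c_2\sum_{k\in\mathcal K}|I_k|\Big),\qquad c_2=2^{-r}c_1.\tag{5}$$
The argument is a multiplicative version of the telescoping of box norms over dyadic scales used by Kovač [Ko].

Let $f$ be the indicator of the intersection. Let $\Xi_k$ be the average of $\prod_\omega f(\xi^\omega)$ over all $k$-boxes. Then $\Xi_n\ge(\mathbb Ef)^{2^r}$ and $\Xi_{-1}=\mathbb Ef\le1$.

Fix the bits of levels $>k$. For a configuration $x$ of level $k$, let $f_x$ be the resulting function of the lower levels. Regard $f_x$ as a function of $r$ variables, the $l$-th consisting of all bits with last index $l$. Given the level-$k$ parts $x^0,x^1$ of a box, the average of $\prod_\omega f(\xi^\omega)$ over the lower levels is at most
$$\prod_\omega\|f_{x^\omega}\|_\Box\le2^{-r}\sum_\omega\|f_{x^\omega}\|_\Box^{2^r}.$$
Each $\|f_{x^\omega}\|_\Box^{2^r}$ has overall mean $\Xi_{k-1}$. Hence $\Xi_k\le\Xi_{k-1}$.

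If $k\in\mathcal K$, the average over the lower levels vanishes off $\mathcal B_k$, so we may insert the factor $1_{\mathcal B_k}$. In the term indexed by $\omega$, condition on $x^\omega$ and use Step 1. This gives $\Xi_k\le e^{-c_1|I_k|}\Xi_{k-1}$. Multiplying over $k$ proves (5).

**Step 3: conclusion.** Let $\Sigma=\sum_k|I_k|1_{\mathcal A_k^c}$ and $b_k=e^{-|I_k|}$. Expand the product $e^{-\Sigma}=\prod_k\big(b_k+(1-b_k)1_{\mathcal A_k}\big)$ and apply (5) to each term:
$$\mathbb Ee^{-\Sigma}\le\prod_k\big(b_k+(1-b_k)b_k^{c_2}\big)\le e^{-c_3M}.$$
Here $c_3>0$ is chosen so that $x+(1-x)x^{c_2}\le x^{c_3}$ on $(0,1/e]\cup\{1\}$. Thus $\mathbb P(\Sigma\le c_3M/2)\le e^{-c_3M/2}$. Since $\sum Z_k\ge4^{-r}\delta^2\Sigma$, the result follows from (4). ∎

## 3. Differences of Dirac masses

For distributions, $\|\cdot\|$ denotes the norm of $H^{-\gamma}(\mathbb R^d)$, given by $\|f\|^2=\int\langle\zeta\rangle^{-2\gamma}|\hat f(\zeta)|^2d\zeta$. Fix an integer $r>2\gamma+1$, and put $\vartheta=\min(1,\alpha/2)$. For $x\in\mathbb R^d$ and $u\in\mathbb R^r$, define
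$$D(x;u)=\sum_{\omega\in\{0,1\}^r}(-1)^{r-|\omega|}\delta_{x+(\omega\cdot u)\mathbf e_1},\qquad u^{(j)}=(2^{-j-1},\dots,2^{-j-r}).$$
The distribution $D(x;u)$ annihilates polynomials of degree $<r$.

**Lemma 6.** Let $j,L\ge0$ be integers.

1. If $|u|_\infty\le2^{-j}$, then $\|D(x;u)\|\lesssim2^{-j\alpha}$. If $u_l=\pm2^{-j-l}$ for all $l$, then $\|D(x;u)\|\asymp2^{-j\alpha}$.
2. If $|u|_\infty,|u'|_\infty\le2^{-j}$ and $|x-x'|,|u-u'|_\infty\le2^{-j-L}$, then $\|D(x;u)-D(x';u')\|\lesssim2^{-L\vartheta}2^{-j\alpha}$.
3. For arbitrary points $x_j$ and scalars $t_j$, we have $\big\|\sum_{j\ge0}t_j2^{j\alpha}D(x_j;u^{(j)})\big\|^2\lesssim\sum_jt_j^2$.

*Proof.* The Fourier transform of $D(x;u)$ is $e^{-ix\cdot\zeta}\prod_l(e^{-iu_l\zeta_1}-1)$. With $t=2^{-j}|\zeta|$, its modulus is $\lesssim\min(1,t)^r$. Integrating its square against $|\zeta|^{-2\alpha-d}$ gives the upper bound in part 1. For the lower bound, each factor is bounded away from zero on $2^j[1,2]^d$.

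For part 2, change one factor at a time. The difference of the transforms is
$$\lesssim\min(1,2^{-L}t)\min(1,t)^{r-1}\le2^{-L\vartheta}t^\vartheta\min(1,t)^{r-1}.$$
The resulting integral converges because $\vartheta<\alpha<r-1$.

For part 3, let $j\le j'$. Since $r>2\alpha$,
$$\big|\langle D(x_j;u^{(j)}),D(x_{j'};u^{(j')})\rangle_{H^{-\gamma}}\big|\lesssim\int|\zeta|^{-2\alpha-d}\min(1,2^{-j'}|\zeta|)^r\,d\zeta\lesssim2^{-2j'\alpha}.$$
So the normalized Gram matrix has entries $O(2^{-|j-j'|\alpha})$, and Schur's test applies. ∎

**Lemma 7.** Let $Q$ run over finitely many distinct dyadic cubes of the same side $2^{-J}\le1$. Suppose that $f_Q\in H^{-\gamma}$ is supported in $\overline Q$ and annihilates polynomials of degree $<r$. Then $\|\sum f_Q\|^2\lesssim\sum\|f_Q\|^2$.

*Proof.* Let $\chi_Q$ be a rescaled copy of a fixed smooth cutoff, equal to $1$ near $\overline Q$ and supported in the doubled cube $2Q$. Let $P_Q$ be the $L^2(2Q)$ projection onto polynomials of degree $<r$. Consider the linear map
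$$\varphi\mapsto\big(\chi_Q(\varphi-P_Q\varphi)\big)_Q.$$
It is bounded from $L^2$ to $\ell^2(L^2)$, uniformly in $J$. It is also uniformly bounded from $H^r$ to $\ell^2(H^r)$, by Leibniz' rule and the Bramble–Hilbert estimate
$$|\varphi-P_Q\varphi|_{H^m(2Q)}\lesssim2^{-J(r-m)}|\varphi|_{H^r(2Q)},\qquad 0\le m\le r.$$
By interpolation it is uniformly bounded from $H^\gamma$ to $\ell^2(H^\gamma)$. Since $\langle f_Q,\varphi\rangle=\langle f_Q,\chi_Q(\varphi-P_Q\varphi)\rangle$, the lemma follows by Cauchy–Schwarz and duality. ∎

## 4. Two lower bounds in an arbitrary basis

Let $K$ be one of the $2^d$ dyadic subcubes of $[0,1)^d$ of side $1/2$. Let $H_K$ be the space of $f\in H^{-\gamma}(\mathbb R^d)$ supported in $\overline K$. By (1) and (2), the restriction $w1_K=\int_K\delta_x\,w(dx)$ lies in $H_K$ almost surely. We define a linear map $T:H_K\to\ell^2$ satisfying
$$\|Tf\|_2\asymp\|f\|.\tag{6}$$

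In setting (F), let $T$ be periodization followed by $S\mathcal L^{-1}$. Then (6) holds because the periodic and nonperiodic Sobolev norms are equivalent on $H_K$.

In setting (P), let $g$ be the primitive of $f$ that vanishes on $(-\infty,0)$, and put $Tf=\big(S(g|_{[0,1]}),\langle f,1\rangle\big)$. The upper bound in (6) follows by duality. The lower bound follows from $f=(g1_{[0,1]})'+\langle f,1\rangle\delta_1$. The extra coordinate changes $R$ by at most $1$, which does not affect Theorem 2.

Now condition on the noise outside $K$. It suffices to bound
$$R(\varepsilon):=R\big(y+T(w1_K),\varepsilon\big)$$
from below, with probability estimates that are uniform in $y\in\ell^2$.

In this section we fix $\varepsilon>0$ and an integer $J\ge1$, and put
$$N=2^{Jd},\qquad\rho=\varepsilon2^{J\alpha}.$$
A *cell* is a dyadic subcube of $K$ of side $2^{-J}$. There are $2^{-d}N$ cells. The *digits* of a point are the binary digits of its first coordinate.

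### 4.1 Large jumps

In each cell $Q$ that contains a jump with $|z|>\rho$, select one of largest modulus, say $(x_Q,z_Q)$. Break ties by independent randomization. Put
$$\mathcal M=\sum_Q\big(1+\log(|z_Q|/\rho)\big).$$

**Proposition 8.** For all $x>0$, we have $\mathbb P\big(R(\varepsilon)<c\mathcal M,\ \mathcal M\ge x\big)\le e^{-cx}$.

*Proof.* Condition on everything except the positions $x_Q$ within their cells. These positions are then independent and uniform. The coefficient vector is $Y=y'+T\sum_Qz_Q\delta_{x_Q}$, with $y'$ fixed.

**Levels.** Let $L\ge\max(r,1/\alpha)$ be an integer constant, to be chosen last. Define $n_Q\ge0$ by $\rho2^{n_Q\alpha}<|z_Q|\le\rho2^{(n_Q+1)\alpha}$. For $k\ge0$ set
$$C_k=\{Q:n_Q\ge kL\},\qquad j(Q,k)=J+n_Q-kL\quad(Q\in C_k).$$
Then $j(Q,k)\ge J$, and
$$\varepsilon2^{kL\alpha}<|z_Q|\,2^{-j(Q,k)\alpha}\le2^\alpha\varepsilon2^{kL\alpha}.\tag{7}$$

Put $I_k=C_k$ if $2^{k'}|C_{k'}|\le2^k|C_k|$ for all $k'<k$, and $I_k=\emptyset$ otherwise. Given $k$, let $k^*$ maximize $2^{k'}|C_{k'}|$ over $k'\le k$. Then $I_{k^*}=C_{k^*}$ and $|C_k|\le2^{k^*-k}|I_{k^*}|$. Summing over $k$ gives
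$$M=\sum_k|I_k|\ge\tfrac12\sum_k|C_k|\gtrsim\mathcal M/L.\tag{8}$$

For $Q\in I_k$ and $1\le l\le r$, let $\xi_{k,Q,l}$ be digit number $j(Q,k)+l$ of $x_Q$. These digits are distinct because $L\ge r$, so they are independent fair bits. Condition on all other digits and coordinates. Then $Y$ is a function of $\xi$.

**Condition (H1).** Let $x_{Q,k}$ be $x_Q$ with its bits of levels $\le k$ replaced by zeros. For a constant $\kappa\ge1$, put
$$\varepsilon_k=\kappa\varepsilon2^{kL\alpha},\qquad g_{k,Q}=\varepsilon_k^{-1}z_Q\,TD\big(x_{Q,k};u^{(j(Q,k))}\big).$$
Then $\varepsilon_k\ge2^k\varepsilon$, and $g_{k,Q}$ depends only on the levels $>k$. The difference $D$ appearing here is supported in $\overline Q$.

Use (7), Lemma 6(3) within each cell, Lemma 7 across cells, and (6). They give
$$\Big\|\sum t_{k,Q}\,g_{k,Q}\Big\|^2\lesssim\kappa^{-2}\sum t_{k,Q}^2.$$
Lemma 6(1) gives $\|g_{k,Q}\|\gtrsim\kappa^{-1}$. So (H1) holds for suitable constants $\kappa$ and $a$ that *do not depend on $L$*. This fixes $\delta$.

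**Condition (H2).** Take a $k$-box with $I_k\ne\emptyset$. The position $x_Q$ is an affine function of the bits. Hence
$$\Delta Y=T\sum_{Q\in C_0}z_Q\,D\big(x_Q(\xi^0);u_Q\big),$$
where
$$u_{Q,l}=\sum_{k'\le k:\ Q\in I_{k'}}(\xi^1_{k',Q,l}-\xi^0_{k',Q,l})\,2^{-j(Q,k')-l}.$$

First let $Q\in I_k$, and write $j=j(Q,k)$. Then $|u_Q|_\infty\le2^{-j}$. Replace all bits of levels $<k$ by zeros. This moves $x_Q(\xi^0)$ and $u_Q$ by at most $2^{-j-L}$, and it turns the difference into $\eta_QD(x_{Q,k};u^{(j)})$. By Lemma 6(2) and (7), the resulting error, multiplied by $z_Q$, has norm $\lesssim2^{-L\vartheta}\varepsilon_k$.

Next let $Q\in C_0\setminus I_k$. Let $k'<k$ be the largest level with $Q\in C_{k'}$. Then $|u_Q|_\infty\le2^{-j(Q,k')}$. By Lemma 6(1) and (7), the whole term of $Q$ has norm $\lesssim\varepsilon_{k'}$. For each $k'$, the number of such cells is at most $|C_{k'}|\le2^{k-k'}|I_k|$.

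Each of these errors is supported in its closed cell and annihilates polynomials of degree $<r$. Lemma 7 therefore gives
$$\Big\|\varepsilon_k^{-1}\Delta Y-\sum_{Q\in I_k}\eta_Qg_{k,Q}\Big\|^2\lesssim|I_k|\Big(2^{-2L\vartheta}+\sum_{i\ge1}2^{i}2^{-2iL\alpha}\Big),$$
with an implied constant independent of $L$. Choose $L$ so large that (H2) holds. Proposition 5 and (8) finish the proof. ∎

### 4.2 Small jumps and the Gaussian part

**Proposition 9.** If $2^{-d-1}4^{-\alpha}N\le V(\rho)\le N$, then $\mathbb P(R(\varepsilon)<cN)\le2e^{-cN}$.

*Proof.* By (1), we may absorb everything except $w^\rho$ into $y$.

For $\omega\in\{0,1\}^r$, let $\tau^\omega$ flip digit $J+l$ for each $l$ with $\omega_l=1$. These maps preserve every cell and preserve Lebesgue measure. Take $\xi_Q\in\{0,1\}^r$ uniform, independent of each other and of $w$. Then
$$w_\xi=\sum_Q\int_Q\delta_{\tau^{\xi_Q}x}\,w^\rho(dx)$$
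has the same law as $w^\rho1_K$. So we may study $Y=y+Tw_\xi$.

Regard all the bits as having level $0$. For any box,
$$\Delta w_\xi=\sum_Q\eta_Qf_Q,\qquad f_Q=\int_QD_x\,w^\rho(dx),\qquad D_x=\sum_\omega(-1)^{r-|\omega|}\delta_{\tau^\omega x}.$$
Here $D_x=D(x;u)$ with $u_l=\pm2^{-J-l}$, so $\|D_x\|\asymp2^{-J\alpha}$. Each $f_Q$ is supported in $\overline Q$ and annihilates polynomials of degree $<r$.

The $f_Q$ are independent. By (2) and $V(\rho)\asymp N$,
$$\mathbb E\|f_Q\|^2\asymp\varepsilon^2,\qquad\mathbb E\|f_Q\|^4\lesssim\varepsilon^4.$$
By the Paley–Zygmund and Markov inequalities, $\mathbb P(c\varepsilon\le\|f_Q\|\le C\varepsilon)\ge c$. Let $I_0$ be the set of cells where this event occurs. Chernoff's bound gives $|I_0|\gtrsim N$ outside an event of probability at most $e^{-cN}$.

Condition on $w$ and on the bits of the cells outside $I_0$. By Lemma 7 and (6), the vectors $g_{0,Q}=Tf_Q/(\kappa\varepsilon)$, $Q\in I_0$, are admissible for suitable constants $\kappa\ge1$ and $a$. Condition (H2) holds with $\varepsilon_0=\kappa\varepsilon$ and zero error. Apply Proposition 5. ∎

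## 5. Proofs of Theorems 1 and 2

In §§5.1–5.3 we assume infinite activity, so that $h(0+)=\infty$.

### 5.1 The function $F$

Let $J=J(\varepsilon)$ be the least $j\ge0$ with $2^{jd}\ge h(\varepsilon2^{j\alpha})$, and define $N$ and $\rho$ as in Section 4. As $\varepsilon\to0$ we have $J\to\infty$. Minimality of $J$ and monotonicity of $t^2h(t)$ give
$$2^{-d}4^{-\alpha}N\le h(\rho)\le N.\tag{9}$$
In particular $\rho\to0$.

The terms of $F$ with $j<J$ sum to $O(N)$. The remaining terms are $h(\rho2^{i\alpha})$, for $i\ge0$ with $\rho2^{i\alpha}\le1$. Over this range of $i$, the sum $\sum_i\min(1,z^2\rho^{-2}4^{-i\alpha})$ is comparable to $z^2/\rho^2$ if $|z|\le\rho$, and to $1+\log(\min(|z|,1)/\rho)$ otherwise. Hence, for small $\varepsilon$,
$$F(\varepsilon)\asymp V(\rho)+\Lambda(\rho)\gtrsim N,\qquad\text{where }\ \Lambda(\rho)=\bar\nu(\rho)+\int_\rho^1\bar\nu(t)\,\frac{dt}t.\tag{10}$$

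The function $F$ is nonincreasing and tends to infinity as $\varepsilon\to0$. For each fixed integer $i\ge1$,
$$F(2^{-i\gamma}\varepsilon)\le2^{id+1}F(\varepsilon)\quad\text{for all small }\varepsilon.\tag{11}$$
Indeed, $h(2^{-id/2}t)\le2^{id}h(t)$, so term $j+i$ on the left is at most $2^{id}\min(2^{jd},h(\varepsilon2^{j\alpha}))$. The terms not matched in this way with a term of $F(\varepsilon)$ have a sum that is bounded independently of $\varepsilon$.

By (11), there is a sequence $\mathcal E$ decreasing to $0$ along which the successive ratios of $F$ lie in $[2,2^{d+2}]$. Since $R$ is monotone in $\varepsilon$, it suffices to prove Theorem 2 along $\mathcal E$. Failure probabilities of order $1/F(\varepsilon)$ are summable over $\mathcal E$.

If $\nu$ is finite, then $\sigma>0$, and so $\log(1/\rho)=o(V(\rho))$. If $\nu$ is infinite, we will use the strong law for Poisson processes: almost surely, the number of jumps with $|z|>t$ in a fixed cube is asymptotic to its volume times $\bar\nu(t)$ as $t\to0$.

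### 5.2 The lower bound

Consider first those $\varepsilon\in\mathcal E$ with $V(\rho)\ge\Lambda(\rho)$. For these, $V(\rho)\ge h(\rho)/2$ and $F(\varepsilon)\asymp N$. By (9), Proposition 9 applies, and Borel–Cantelli gives the lower bound along this set.

Now consider those $\varepsilon$ with $\Lambda(\rho)>V(\rho)$, so that $F(\varepsilon)\asymp\Lambda(\rho)$. If there are infinitely many of them, then $\nu$ is infinite. By Proposition 8 and Borel–Cantelli, it suffices to show that almost surely $\mathcal M\gtrsim\Lambda(\rho)$ for all small $\varepsilon$.

Order the jumps in $K$ by decreasing modulus, breaking ties at random. Their positions are i.i.d. and uniform. Consider a dyadic partition of $K$ into $N'\ge n/2$ equal cubes. The probability that the first $n$ positions occupy at most $k=\lfloor n/100\rfloor$ cubes is at most
$$\binom{N'}k(k/N')^n\le e^k\,50^{-(n-k)}.$$
Apply Borel–Cantelli, using for each $n$ the coarsest such partition. Almost surely, for all large $n$, the first $n$ positions occupy at least $n/100$ cubes of *every* such partition.

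Let $n(t)$ be the number of jumps in $K$ with $|z|>t$. Let $m(t)$ be the number of cells that they occupy. By the strong law and (9), there is a random $t_0>0$, independent of $\varepsilon$, such that for $\rho\le t\le t_0$,
$$2^{-d-1}\bar\nu(t)\le n(t)\le2\cdot2^{-d}N,\qquad\text{and hence}\qquad m(t)\ge n(t)/100.$$
It follows that
$$\mathcal M=m(\rho)+\int_\rho^\infty m(t)\,\frac{dt}t\ge c\Lambda(\rho)-O(1),$$
where the $O(1)$ term is random but independent of $\varepsilon$. Since $\Lambda(\rho)\to\infty$, the lower bound follows.

### 5.3 The upper bound

All but finitely many $\Psi$-coefficients of $U$ have the form $2^{-j\alpha}\langle w,\theta_\lambda\rangle$, where:

- $|\theta_\lambda|\lesssim1$ and $\int\theta_\lambda=0$;
- the support of $\theta_\lambda$ has diameter $\lesssim2^{-j}$;
- each cube of side $2^{-j}$ meets $O(1)$ supports of level $j$.

In (F), take $\theta_\lambda=2^{-jd/2}\psi_\lambda$. In (P), take $\theta_\lambda(x)=2^{j/2}\int_x^1\psi_\lambda$; its mean is zero because of the second vanishing moment.

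The exceptional coefficients and the levels $j<J$ contribute $O(N)$ to $R$. For $j\ge J$, use (1) with $t=\rho$, together with $R(y+y',\varepsilon)\le2R(y,\varepsilon)+2R(y',\varepsilon)$. The constant in (1) contributes nothing.

**Small jumps and Gaussian part.** The contribution of $w^\rho$ is at most
$$Z=\sum_{j\ge J}4^{-(j-J)\alpha}Z_j,\qquad Z_j=\rho^{-2}\sum_{\lambda\text{ of level }j}\langle w^\rho,\theta_\lambda\rangle^2.$$
By (2) and $V(\rho)\le2^{jd}$, the second and fourth moments of $\langle w^\rho,\theta_\lambda\rangle/\rho$ are $\lesssim2^{-jd}V(\rho)$. Each term of $Z_j$ is independent of all but $O(1)$ of the others. So $\mathbb EZ_j$ and $\operatorname{Var}Z_j$ are $\lesssim V(\rho)$. By Minkowski's inequality the same bounds hold for $Z$. Chebyshev's inequality gives $\mathbb P(Z>CF)\lesssim1/F$, which is summable over $\mathcal E$.

**Large jumps.** We have $\min(1,x^2)\le\min(1,|x|)$, and the latter function is subadditive. So the jumps with $|z|>\rho$ contribute at most
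$$C\sum_{|z|>\rho}\sum_{j\ge J}\min\Big(1,\frac{|z|}{\varepsilon2^{j\alpha}}\Big)\lesssim\sum_{|z|>\rho}\Big(1+\log\frac{|z|}\rho\Big).\tag{12}$$
The last sum equals $n(\rho)+\int_\rho^\infty n(t)\,dt/t$, where $n(t)$ now counts jumps in $[0,1)^d$. If $\nu$ is infinite, the strong law bounds it by $2\Lambda(\rho)+O(1)$. If $\nu$ is finite, it is $O(\log(1/\rho))=o(F)$ almost surely. By (10), the upper bound follows.

### 5.4 Finite activity

Here $w$ is a constant plus $\mathsf n$ point masses. The estimate (12), taken over all levels $j\ge0$, gives $R(S_\Psi U,\varepsilon)\le C\mathsf n\log(1/\varepsilon)+O(1)$.

For the lower bound, apply Proposition 8 with $\varepsilon=2^{-m}$ and $x=m/2$, for each $K$ and each fixed $J$. By Borel–Cantelli, almost surely the following holds for all these pairs $(K,J)$: for large $m$, if $\mathcal M\ge m/2$ then $R(2^{-m})\ge c\mathcal M$.

If $\mathsf n\ge1$, some $K$ contains $\mathsf n_K\ge\max(1,2^{-d}\mathsf n)$ jumps, and some $J$ separates them into distinct cells. For this pair, $\mathcal M\sim\mathsf n_Km\log2$ as $m\to\infty$. This completes the proof of Theorem 2. ∎

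### 5.5 Proof of Theorem 1

Let $y^*$ be the decreasing rearrangement of $|y|$, and put $E_n(y)=\sum_{i>n}(y_i^*)^2$. For a Riesz basis, $e_n^2$ is comparable to $E_n$ of the coefficient sequence. Directly from the definitions,
$$E_n(y)\ge\varepsilon^2\big(R(y,\varepsilon)-n\big),\qquad\text{with equality if }\varepsilon=y^*_{n+1}>0.\tag{13}$$

Let $y=S_\Psi U$, and let $y'$ be the sequence of $\Phi$-coefficients of $U$. If $y$ has finite support, there is nothing to prove. This covers finite activity with $\mathsf n=0$.

Otherwise we use Theorem 2 and (11), which is trivially true in the finite activity case. They give an integer constant $C_1$ such that, for each fixed $i$ and all small $\varepsilon$,
$$R(y,\varepsilon)\le C\,R(y',2^{i\gamma}\varepsilon),\qquad C=C_12^{id}.$$
For large $n$, take $\varepsilon=y^*_{Cn+1}$ and use (13) twice:
$$E_{Cn}(y)=\varepsilon^2\big(R(y,\varepsilon)-Cn\big)\le C\varepsilon^2\big(R(y',2^{i\gamma}\varepsilon)-n\big)\le C_12^{-2i\alpha}E_n(y').$$
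Choose $i$ so large that the factor $C_12^{-2i\alpha}$ absorbs the Riesz constants of both bases. This choice does not depend on the triplet. ∎

The orders of $F$ in the table follow from its definition and (9). To obtain the rates, use (13). Choosing $\varepsilon$ with $R(y,\varepsilon)\ge2n$ gives $E_n\ge n\varepsilon^2$. At $\varepsilon=y^*_{n+1}$ we have $n\le R(y,\varepsilon)$ and $E_n\le\varepsilon^2R(y,\varepsilon)$.

## 6. Proof of Theorem 3

In this section constants may depend on the triplet and on $s,p,q,\mu$.

Take sufficiently smooth Daubechies wavelets $\psi_G$ on $\mathbb R^d$. For $\lambda=(j,G,m)$, write
$$\theta_\lambda=\psi_G(2^j\cdot-m),\qquad X_\lambda=\langle w,\theta_\lambda\rangle,\qquad a_\lambda=\langle2^{-j}m\rangle^{-\mu},\qquad S_j=\|(a_\lambda X_\lambda)_{G,m}\|_{\ell^p}.$$
For $j\ge1$ the $\theta_\lambda$ have mean zero. Put $\kappa=s+d-d/p$.

We use the wavelet characterization [T, Theorem 1.26]: membership in $B^s_{p,q}(-\mu)$ is equivalent to $(2^{j\kappa}S_j)_j\in\ell^q$. For sufficiency one needs to know beforehand that the noise lies in a fixed weighted Sobolev space. This holds whenever the large jumps have a moment of positive order [FFU, §§2.2 and 5], which is the only case in which we use sufficiency.

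Define $t_j=\sup\{t\in(0,1]:h(t)\ge2^{jd}\}$, with $\sup\emptyset=0$. The integrability condition in (a) is equivalent to
$$(2^{j(s+d)}t_j)_j\in\ell^q.\tag{14}$$
For $s\le-d$, both conditions hold, since $t_j\lesssim2^{-jd/2}$ and $h\ge h(1)>0$ on $(0,1)$. For $s>-d$ and $q<\infty$, we have
$$\sum_j2^{j(s+d)q}t_j^q=\int_0^1qt^{q-1}\sum_{j:\,2^{jd}\le h(t)}2^{j(s+d)q}\,dt,$$
and the inner sum is comparable to $h(t)^{q(1+s/d)}$ wherever $h(t)\ge1$. For $q=\infty$, interchange the two suprema in the same way.

### 6.1 Sufficiency

Assume (L). Then $\kappa<0$, or $\kappa=0$ and $q=\infty$. In either case a bound on $\sup_jS_j$ implies membership.

**Large jumps and drift.** Locally, $w-w^1$ is a constant plus finitely many point masses. So it belongs to $B^{d/p-d,\mathrm{loc}}_{p,\infty}$.

For the weighted statement, assume (W). The constant affects only $S_0$, and its contribution is finite because $\mu>d/p$. For $n\in\mathbb Z^d$, let $Y_n$ be the $\ell^{\min(p,1)}$ quasi-norm of the jump sizes with $|z|>1$ in $n+[0,1)^d$. By bounded overlap, the contribution of the large jumps to $S_j$ is
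$$\lesssim\|(\langle n\rangle^{-\mu}Y_n)_n\|_{\ell^p},$$
uniformly in $j$. The $Y_n$ are i.i.d., and $\mathbb EY_0^{d/\mu}<\infty$ by (W). So almost surely $Y_n\le\langle n\rangle^\mu$ for all but finitely many $n$. For $p<\infty$ we also have
$$\mathbb E\sum_n\min(1,\langle n\rangle^{-\mu}Y_n)^p\lesssim1+\mathbb EY_0^{d/\mu}<\infty.$$
Thus the $\ell^p$ norm is almost surely finite.

Both sufficiency claims are now reduced to the weighted claim for $w=w^1$ and $\mu>d/p$. Passing to $w^1$ only decreases $h$ and $t_j$, and now $h(t)\lesssim t^{-2}$ for all $t>0$. The case $p=\infty$ follows from the bound on $\sup_jS_j$ proved below for a finite exponent larger than $\max(2,d/\mu)$. So let $p<\infty$. All moments are finite, so $S_0<\infty$. Also $\sum_{G,m}a_\lambda^p\lesssim2^{jd}$.

**Tail estimates.** Let $j\ge1$. Let $z_\lambda^*$ be the largest modulus of a jump in the support of $\theta_\lambda$, and put $X_\lambda^t=\langle w^t,\theta_\lambda\rangle$. Then $X_\lambda=X_\lambda^t$ for $t\ge z_\lambda^*$.

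Bennett's inequality states that a centered infinitely divisible variable with variance $v$ and jumps bounded by $B$ exceeds $kB$ in modulus with probability at most $2(ev/(kB^2))^k$. Together with (2), it gives for each integer $k\ge1$
$$\mathbb P(z_\lambda^*>t)\lesssim2^{-jd}h(t),\qquad\mathbb P(|X_\lambda^t|>C_kt)\lesssim_k\min\big(1,2^{-jd}h(t)\big)^k.\tag{15}$$

**Case 1: $p>2$, or $p<2$ under (b).** Here $\int|z|^p\,d\nu<\infty$ and $\int_0^1t^{p-1}h(t)\,dt<\infty$. Fix an integer $k>\max(1,p/2)$. We have
$$|X_\lambda|^p\lesssim(z_\lambda^*)^p+\int_0^\infty t^{p-1}1\{|X_\lambda^t|>C_kt\}\,dt.$$
At each level, the weighted sum of the first terms is $\lesssim\sum_{(x,z)}\langle x\rangle^{-\mu p}|z|^p$. This bound does not depend on $j$ and has finite mean. By (15), the weighted sum of the second terms over *all* levels has mean
$$\lesssim\int_0^\infty t^{p-1}\sum_j2^{jd}\min(1,2^{-jd}h(t))^k\,dt\lesssim\int_0^\infty t^{p-1}\min\big(h(t),h(t)^k\big)\,dt<\infty.$$
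Hence $\sup_jS_j<\infty$ almost surely.

**Case 2: $p=2$.** The product formula for Lévy integrals gives
$$X_\lambda^2=\sigma^2\int\theta_\lambda^2+\sum_{(x,z)}z^2\theta_\lambda(x)^2+M_\lambda,$$
where $M_\lambda$ is a centered double integral with $\mathbb EM_\lambda^2=2(\mathbb EX_\lambda^2)^2\lesssim2^{-2jd}$. The first two terms contribute $\lesssim1+\sum\langle x\rangle^{-2\mu}z^2<\infty$ to $S_j^2$, uniformly in $j$. The variable $\sum_{G,m}a_\lambda^2M_\lambda$ has variance $\lesssim2^{-jd}$, so it tends to zero almost surely. Again $\sup_jS_j<\infty$.

**Case 3: $p<2$ under (a).** By (15) with $k=1$,
$$\mathbb ES_j^p\lesssim\int_0^\infty t^{p-1}\min(2^{jd},h(t))\,dt\lesssim1+\sum_{i\le j}2^{id}t_i^p.$$
We have $|X|^{2p}\le|X|^p+X^4$ and $\mathbb EX_\lambda^4\lesssim2^{-jd}$. Bounded overlap therefore gives $\operatorname{Var}S_j^p\lesssim1+\mathbb ES_j^p$. By Chebyshev and Borel–Cantelli, almost surely $S_j^p\lesssim j^2+\mathbb ES_j^p$ for all large $j$. Thus
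$$(2^{j\kappa}S_j)^p\lesssim j^22^{j\kappa p}+\sum_{i\le j}2^{(j-i)\kappa p}\big(2^{i(s+d)}t_i\big)^p.$$
Since $\kappa<0$, convolution with this geometric sequence is bounded on $\ell^{q/p}$. So (14) gives membership.

### 6.2 Necessity of (L)

We return to the original noise. Let $O$ be one of the cubes $(-n,n)^d$. Let $\tilde S_j$ be the unweighted $\ell^p$ norm of the level-$j$ coefficients whose wavelets are supported in $O$. Local membership implies $(2^{j\kappa}\tilde S_j)_j\in\ell^q$ for every such $O$. Fix a mother wavelet $\psi$. We prove two almost sure lower bounds.

**First bound:** $\tilde S_j\gtrsim2^{jd/p}t_j$ for all large $j$.

Suppose $t_j>0$, so that $h(t_j)\ge2^{jd}$. Put $\Theta(u)=\sigma^2u^2/2+\int(1-\cos uz)\,\nu(dz)$. Since $1-(\sin y)/y\gtrsim\min(1,y^2)$, for real $v$ we have
$$t\int_0^{1/t}\Theta(uv)\,du\gtrsim\min(1,v^2)\,h(t).$$
Take $t=t_j$ and $v=\psi(x)$, and integrate in $x$. We find $u\in[0,1/t_j]$ such that the level-$j$ coefficients generated by $\psi$ satisfy
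$$-\log|\mathbb Ee^{iuX_\lambda}|=2^{-jd}\int\Theta(u\psi(x))\,dx\ge c.$$
Hence $\mathbb E\min(2,X_\lambda^2/t_j^2)\ge1-e^{-c}$, and so $\mathbb P(|X_\lambda|\ge c't_j)\ge c'$. For large $j$, at least $c2^{jd}$ of these wavelets have disjoint supports in $O$. Chernoff's bound and Borel–Cantelli prove the first bound.

**Second bound:** $\limsup_j\tilde S_j\gtrsim\|(z)_{x\in O}\|_{\ell^p}$.

Let $\phi(y)=\max_m|\psi(y-m)|$, a nonzero periodic function. Fix $t>0$ and condition on the jumps with $|z|>t$. For each of the finitely many such jumps $(x,z)$ in $O$, choose a level-$j$ wavelet near $x$ with $|\theta_\lambda(x)|=\phi(2^jx)$. For large $j$, these wavelets are distinct, are supported in $O$, and meet no other jump with $|z|>t$.

The contribution of $w^t$ to each chosen coefficient has variance $O(2^{-jd})$, so it tends to zero almost surely. By the ergodic theorem for $x\mapsto2x \bmod 1$, for $p<\infty$ the Cesàro means in $j$ of $\sum|z|^p\phi(2^jx)^p$ converge almost surely to $\big(\int_{[0,1]^d}\phi^p\big)\sum|z|^p$. Letting $t\to0$ proves the bound. For $p=\infty$, apply the argument to one jump at a time.

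**Conclusion.** Since $\nu\ne0$, almost surely some $O$ contains a jump. By the second bound, membership has probability zero unless $\kappa<0$, or $\kappa=0$ and $q=\infty$. By the first bound, it also has probability zero unless (14) holds. This settles the case $\kappa<0$.

It remains to consider $\kappa=0$ and $p<2$. If $\sigma>0$, then $t_j\gtrsim2^{-jd/2}$ and (14) fails. If $\int_{|z|\le1}|z|^p\,d\nu=\infty$, then $\sum_{x\in O}|z|^p=\infty$ almost surely, so $\sup_j\tilde S_j=\infty$. Thus (L) is necessary for local membership, and hence also for weighted membership.

### 6.3 Necessity of (W)

Along a sufficiently sparse sublattice, the level-zero coefficients of a fixed wavelet are i.i.d. Their law is infinitely divisible and nondegenerate, so it has unbounded support [Sa, Corollary 24.4]. If $\mu\le d/p$, this gives $S_0=\infty$ almost surely.

Suppose $\mu>d/p$ and $\int_{|z|>1}|z|^{d/\mu}\,d\nu=\infty$. Then $\mathbb E|X_\lambda|^{d/\mu}=\infty$ [Sa, Theorem 25.3]. The second Borel–Cantelli lemma gives $\sup_ma_\lambda|X_\lambda|=\infty$ at level zero, so again $S_0=\infty$ almost surely. ∎
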